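\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newcommand{\cO}{\mathcal O}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fq}{\mathfrak q}
\newcommand{\bP}{\mathbb P}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bF}{\mathbb F}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Hom}{Hom}

\title{Calabi--Yau varieties with free tangent sheaves in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Normal canonical coverings of classical and supersingular Enriques surfaces in characteristic $2$ have free tangent sheaves.
We construct simply connected Calabi--Yau varieties with this property in every positive characteristic.
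In even dimension $n$, we prove that Calabi--Yau varieties with free tangent sheaf and with complete intersection (or strongly $F$-regular) singularities exist exactly when $p\le n+1$.
We also give examples whose Lie algebra of derivations is simple.
\end{abstract}

\maketitle

\section{Introduction}

Let $Y$ be a normal projective variety of dimension $n\ge2$ over an algebraically closed field $k$, and suppose that its tangent sheaf $T_Y$ is free.
If $k$ has characteristic $0$ and $Y$ is log canonical, then $Y$ is smooth (\cite{Dru}, \cite{GK}), and so it is an abelian variety.
In characteristic $2$, however, $Y$ can be a K3 surface with twelve nodes.

We consider two problems in characteristic $p>0$.
For which $n$ and $p$ can $Y$ be a (singular) Calabi--Yau variety?
What can be said about the $n$-dimensional restricted Lie algebra $\fg:=H^0(Y,T_Y)$?

\subsection{Previous research}

Our starting point is the following theorem. The freeness is due to Ekedahl--Hyland--Shepherd-Barron \cite{EHS}. The remaining assertions were proved in full by Matsumoto, after work in \cite{EHS} and of Schr\"oer \cite{Sch}.

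\begin{thm}[{\cite[Theorem 1.4]{Mat}}]\label{thm:Enriques}
Let $Y$ be the canonical covering of a classical or supersingular Enriques surface in characteristic $2$. If $Y$ is normal, then $T_Y$ is free, and all but finitely many lines of $\fg$ define Enriques quotients of $Y$. If $Y$ has a node, then $\fg$ is non-abelian. Otherwise the bracket and the $p$-th power map of $\fg$ vanish.
\end{thm}

Smooth varieties with free tangent sheaf have been studied since Igusa's non-abelian examples \cite{Igu}.
Mehta--Srinivas \cite{MS} proved that the ordinary ones are \'etale quotients of abelian varieties.
R\"ossler--Schr\"oer \cite{RS} study the general case, where the main difficulty is the possibility that $b_1=0$.

The local problem goes back to Lipman \cite{Lip65}: the singularity $xy=z^p$ has a free tangent module for every $p$.
Graf \cite{Gra} studies this phenomenon for log canonical surfaces.
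We know of no simply connected projective example with canonical singularities in the literature for $p\ge5$.

\subsection{Our results}

Calabi--Yau varieties are allowed to be singular; see Section \ref{subsec:CY}. We abbreviate ``local complete intersection'' to \emph{lci}. The surfaces in Theorem \ref{thm:Enriques} are lci Calabi--Yau varieties.

\begin{thm}\label{thm:main}
Let $n\ge2$ be even. The following are equivalent.
\begin{enumerate}
\item $p\le n+1$.
\item There is an $n$-dimensional lci Calabi--Yau variety over $k$ with free tangent sheaf.
\item There is an $n$-dimensional strongly $F$-regular Calabi--Yau variety over $k$ with free tangent sheaf.
\end{enumerate}
\end{thm}

A Calabi--Yau variety of even dimension has $\chi(\cO_Y)=2$. Hence Theorem \ref{thm:main} follows from the next two theorems, in which $n$ has any parity.

\begin{thm}\label{thm:congruence}
Let $Y$ be a normal projective variety of dimension $n$ with free tangent sheaf. Suppose that $Y$ is lci or strongly $F$-regular. If $p>n+1$, then $p$ divides $\chi(\cO_Y)$.
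\end{thm}

\begin{thm}\label{thm:existence}
Let $n\ge2$ and $p\le n+2$. There is a simply connected, $F$-split Calabi--Yau variety of dimension $n$ with free tangent sheaf whose singularities are formally toric hypersurface singularities. In particular it is lci, canonical and strongly $F$-regular.
\end{thm}

For $(n,p)=(3,5)$ our example is a singular mirror quintic.

We turn to the Lie algebra. For strongly $F$-regular varieties there is a dichotomy.

\begin{thm}\label{thm:dichotomy}
Let $Y$ be a strongly $F$-regular projective variety with free tangent sheaf. Exactly one of the following holds.
\begin{enumerate}
\item $Y$ is $F$-split, $\fg$ is toral, and no point of $Y$ is fixed by all elements of $\fg$.
\item $Y$ is not $F$-split, and $\fg$ contains a nonzero derivation of additive type. Every such derivation is fixed-point-free, and makes $Y$ an $\alpha_p$-torsor over a projective variety $X$ with $\chi(\cO_Y)=p\,\chi(\cO_X)$.
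\end{enumerate}
\end{thm}

For lci varieties, $\fg$ can be far from solvable. The following varieties are projective counterparts of the non-K\"ahler parallelizable manifolds $\mathrm{SL}_d(\mathbb C)/\Gamma$.

\begin{thm}\label{thm:simple}
Let $d$ be a positive multiple of $p$. There is a simply connected lci Calabi--Yau variety $Y$ of dimension $d^2-2$ with free tangent sheaf and $\fg\cong\mathfrak{psl}_d$.
If $d=p$, then the image in $\fg$ of a general nilpotent matrix defines a free $\alpha_p$-action on $Y$.
\end{thm}

The algebra $\mathfrak{psl}_d$ is simple unless $d=p=2$, and in that case the construction gives canonical coverings of supersingular Enriques surfaces.

Our results are incomplete in odd dimension. There a Calabi--Yau variety has $\chi(\cO_Y)=0$, and we do not know whether the bound $p\le n+2$ in Theorem \ref{thm:existence} is sharp. Also, all our examples are singular, so they leave the smooth problem of \cite{RS} untouched.

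Section \ref{sec:prelim} fixes the terminology. Section \ref{sec:congruences} gives two ways to obtain congruences from global derivations. We apply them in Section \ref{sec:proof} to prove Theorems \ref{thm:congruence} and \ref{thm:dichotomy}. In Section \ref{sec:examples} we prove Theorems \ref{thm:existence} and \ref{thm:simple}, and show that ``strongly $F$-regular'' cannot be replaced by ``$F$-split'' in Theorem \ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

From now on $k$ has characteristic $p>0$. Varieties are integral.

\subsection{Calabi--Yau varieties and singularities}\label{subsec:CY}

On a normal variety $Y$ of dimension $n$, we write $\Omega^{[1]}_Y=T_Y^\vee$ and $\omega_Y=(\Omega_Y^n)^{\vee\vee}$.
A \emph{Calabi--Yau variety} is a normal projective variety with $\omega_Y\cong\cO_Y$ and $H^i(Y,\cO_Y)=0$ for $0<i<n$. Then $\chi(\cO_Y)=1+(-1)^n$.

A variety is \emph{$F$-split} if the inclusion $\cO_Y^p\subset\cO_Y$ has an $\cO_Y^p$-linear retraction. It is \emph{strongly $F$-regular} if, for each of its local rings $R$ and each nonzero $c\in R$, some $R$-linear map $F^j_*R\to R$ with $j\ge1$ sends $c$ to $1$. This implies normality, can be checked on completions, and passes to direct summands \cite{HH}. In particular it holds for normal toric singularities.

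\subsection{Derivations and connections}\label{subsec:connections}

A derivation $D$ is \emph{of additive type} if $D^p=0$, and \emph{of multiplicative type} if $D^p=D$. It \emph{fixes} a closed point $y$ if $D(\cO_{Y,y})\subset\fm_y$. Fixed-point-free derivations of additive type correspond to free $\alpha_p$-actions.

A \emph{$D$-connection} on a vector bundle $E$ is a $k$-linear map $\nabla\colon E\to E$ with $\nabla(fe)=D(f)e+f\nabla(e)$. If $H$ is a line bundle, the transition functions of $H^{\otimes p}$ are $p$-th powers. So a section $s$ of $H^{\otimes p}$ has a well-defined differential $ds$, and $s\mapsto D(s):=\langle D,ds\rangle$ is a $D$-connection.

Suppose $Y$ is projective. Choose a very ample $L=H^{\otimes p}$ and embed $Y$ in $\bP^r=\operatorname{Proj}S$, where $S=\operatorname{Sym}H^0(Y,L)$. We call this a \emph{standard embedding}. Each $D\in\fg$ acts as a derivation on $\bigoplus_jH^0(Y,L^{\otimes j})$. Its action on $H^0(Y,L)$ therefore extends to a derivation of $S$ that preserves the ideal of $Y$ and induces $D$. This construction respects brackets and $p$-th powers.

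\subsection{Toral Lie algebras}

A finite-dimensional restricted Lie algebra is \emph{toral} if it is abelian and has a basis of elements satisfying $x^p=x$.

\begin{lem}[Chwe \cite{Chw}]\label{lem:toral}
If $x^p\ne0$ for all nonzero $x\in\fg$, then $\fg$ is toral.
\end{lem}

\begin{proof}
An injective $p$-linear endomorphism of a finite-dimensional $k$-vector space admits a basis of fixed vectors. So every abelian restricted subalgebra of $\fg$ is toral. Each $x$ lies in such a subalgebra, so $\operatorname{ad}x$ is diagonalizable. If $[x,y]=\lambda y\ne0$, then $(\operatorname{ad}y)x\ne0=(\operatorname{ad}y)^2x$, although $\operatorname{ad}y$ is diagonalizable. Hence $\fg$ is abelian.
\end{proof}

\section{Derivations and congruences}\label{sec:congruences}

\subsection{Chern numbers}

We adapt the argument of Bott's vanishing theorem \cite{Bot} to normal varieties in characteristic $p$.
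For a line bundle $L$ on a normal variety $Z$, with transition functions $u_{\alpha\beta}$, let $c(L)\in H^1(Z,\Omega_Z^{[1]})$ be the class of $(du_{\alpha\beta}/u_{\alpha\beta})$.

\begin{lem}\label{lem:residue}
Let $Z$ be a normal projective variety of dimension $N$. If $c(L_1)\cdots c(L_N)=0$ in $H^N(Z,\omega_Z)$, then $p$ divides the intersection number $(L_1\cdots L_N)$.
\end{lem}

\begin{proof}
By the residue theorem \cite{Lip84}, there is a linear map $\operatorname{Tr}\colon H^N(Z,\omega_Z)\to k$ that induces the usual residue on $H^N_z(\omega_Z)$ for each smooth closed point $z$. We show that $\operatorname{Tr}(c(L_1)\cdots c(L_N))$ equals $(L_1\cdots L_N)$ in $k$, up to a sign depending only on $N$.

By multilinearity we may assume that all $L_i$ are very ample. General sections $s_i$ of $L_i$ have exactly $(L_1\cdots L_N)$ common zeros. These are smooth points of $Z$ at which the $s_i$ are local coordinates. The class $c(L_i)$ lifts to the class with support in $\{s_i=0\}$ given locally by $ds_i/s_i$. So the product lifts to a class supported at the common zeros, given at each of them by $ds_1\wedge\dots\wedge ds_N/(s_1\cdots s_N)$ up to the universal sign. This has residue $1$.
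\end{proof}

\begin{prop}\label{prop:Chern}
Let $Y$ be a normal projective variety of dimension $n$ with free tangent sheaf. Let $E_1,\dots,E_m$ be vector bundles that admit $D$-connections for all $D\in\fg$. Then every monomial of weight $n$ in their Chern classes has degree divisible by $p$.
\end{prop}

\begin{proof}
Let $\pi\colon Z\to Y$ be the fiber product of the full flag bundles of the $E_i$, and let $e$ be its relative dimension. Then $Z$ is normal of dimension $N=n+e$. The pullbacks of the $E_i$ are filtered with tautological line bundles $L_j$ as graded pieces, and some monomial of weight $e$ in the $c_1(L_j)$ has degree $\pm1$ on the fibers. By the projection formula, it suffices to show that $p$ divides every $N$-fold intersection number of the $L_j$.

Let $D_1,\dots,D_n$ be a basis of $\fg$. A $D_i$-connection $\nabla$ on a bundle $E$ gives an automorphism $1+\varepsilon\nabla$ of $E\otimes k[\varepsilon]/(\varepsilon^2)$ over $1+\varepsilon D_i$. Such automorphisms act on flags. So $D_i$ lifts to a derivation $\tilde D_i$ on $Z$, and each $L_j$ has a $\tilde D_i$-connection. We have
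\[
T_Z=T_{Z/Y}\oplus\bigoplus_{i=1}^n\cO_Z\tilde D_i,
\]
because this holds over the smooth locus of $Y$ and both sides are reflexive. Dually $\Omega_Z^{[1]}=\mathcal A\oplus\cO_Z^{\oplus n}$, where $\mathcal A$ is locally free of rank $e$ and the projections to $\cO_Z$ are the contractions with the $\tilde D_i$.

Let $e_\alpha=u_{\alpha\beta}e_\beta$ be local generators of $L_j$, and write $\nabla e_\alpha=a_\alpha e_\alpha$ for a $\tilde D_i$-connection $\nabla$. Then $\tilde D_i(u_{\alpha\beta})/u_{\alpha\beta}=a_\alpha-a_\beta$ is a coboundary. Thus $c(L_j)\in H^1(Z,\mathcal A)$. Since $\bigwedge^N\mathcal A=0$, any product of $N$ such classes vanishes, and Lemma \ref{lem:residue} applies.
\end{proof}

\subsection{Fixed points of toral Lie algebras}

The following is a version for $\mu_p^m$ of Haution's fixed point theorem for the arithmetic genus \cite{Hau}, and we claim no novelty for it. We include a proof, based on Atiyah's description of Adams operations by cyclic powers \cite{Ati}.

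\begin{prop}\label{prop:fixed}
Let $Y$ be a projective variety of dimension $n<p-1$. Let $D_1,\dots,D_m$ be commuting derivations of multiplicative type with no common fixed point. Then $p$ divides $\chi(\cO_Y)$.
\end{prop}

\begin{proof}
Take a standard embedding, with coordinates $X_0,\dots,X_r$ that are simultaneous eigenvectors. The eigenvalues give a weight grading of $S$ by $\bF_p^m$. So $S$ and the ideal of $Y$ are bigraded, by $\bZ\times\bF_p^m$. The hypothesis says that at each point of $Y$ there are two nonvanishing coordinates of different weights.

Let $M$ be a finitely generated bigraded $S$-module whose support in $\bP^r$ is contained in $Y$. Write its Hilbert series for the $\bZ$-grading as $K_M(t)/(1-t)^{r+1}$, with $K_M\in\bZ[t^{\pm1}]$. We claim that the image $\bar K_M$ of $K_M$ in
\[
\Lambda=\bF_p[t]/(1-t)^{r+1}
\]
is zero. The Hilbert polynomial of $M$ then takes values in $p\bZ$, which proves the proposition.

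We use induction on the dimension $d$ of the support. The claim is clear for empty support. Call a proper bihomogeneous ideal $\fq$ \emph{graded-prime} if all bihomogeneous elements outside $\fq$ are nonzerodivisors on $S/\fq$. By the usual argument with maximal annihilators, $M$ is filtered by shifts of modules $S/\fq$ with $\fq$ graded-prime. So we may assume $M=S/\fq$. Choose $X_j\notin\fq$. Then $(1-t)\bar K_M=\bar K_{M/X_jM}=0$ by induction, so
\[
\bar K_M=a(1-t)^r\quad\text{for some }a\in\bF_p.
\]

Suppose $d=0$. Then $a$ is the class of $\dim_kB$, where the Artinian ring $B$ is the part of $M[X_j^{-1}]$ of degree $0\in\bZ$. There is $X_i\notin\fq$ whose weight differs from that of $X_j$. The element $X_i/X_j$ is a nonzerodivisor in $B$, hence a unit. It permutes the weight spaces of $B$ in cycles of length $p$, so $a=0$.

Suppose $d>0$. Choose an odd prime $\ell$ that is a primitive root modulo $p$, and a primitive $\ell$-th root of unity $\zeta\in k$. Let $C$ be a finite bigraded free resolution of $M$. The cyclic permutation acts on $C^{\otimes\ell}$. Let $C_1$ and $C_\zeta$ be the summands on which it acts by $1$ and by $\zeta$. Their homology modules are bigraded and supported in the support of $M$.

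Choose a bihomogeneous basis of $C$. An orbit of nonconstant $\ell$-tuples of basis elements contributes equally to $C_1$ and $C_\zeta$, whereas each $b^{\otimes\ell}$ lies in $C_1$. So the alternating sums of the polynomials $K$ for $C_1$ and for $C_\zeta$ differ by $K_M(t^\ell)$.

Now filter the homology modules by shifts of modules $S/\fq'$ with $\fq'$ graded-prime. If $S/\fq'$ has nonempty support, then $\fq'\supset\fq$. If moreover $\fq'\ne\fq$, then that support has dimension less than $d$. Therefore
\[
K_M(t^\ell)=Q(t)K_M(t)+K'(t),
\]
where $Q\in\bZ[t^{\pm1}]$, and $K'$ is an integral combination of polynomials $K_{M'}$ for modules $M'$ with support of dimension less than $d$. At $t=1$, the polynomial $K_M$ vanishes to order exactly $r-d$ and $K'$ vanishes to higher order. Hence $Q(1)=\ell^{r-d}$. Reducing to $\Lambda$ and using the induction hypothesis, we get $\ell^ra=\ell^{r-d}a$. Since $0<d<p-1$, this forces $a=0$.
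\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

In this section $Y$ is a normal projective variety of dimension $n$ with free tangent sheaf. We prove Theorem \ref{thm:congruence} separately for the two classes of singularities.

\subsection{Case of lci singularities}

\begin{proof}[Proof of Theorem \ref{thm:congruence} for lci $Y$]
Take a standard embedding $Y\subset\bP^r$, with ideal sheaf $\mathcal I$. The virtual tangent bundle of $Y$ is
\[
T^{\mathrm{vir}}=(r+1)[L]-[\cO_Y]-[(\mathcal I/\mathcal I^2)^\vee].
\]
Let $D\in\fg$. By Section \ref{subsec:connections}, $L$ has a $D$-connection, and $D$ extends to a derivation on $\bP^r$ preserving $\mathcal I$. The extension induces a $D$-connection on the vector bundle $\mathcal I/\mathcal I^2$. By Proposition \ref{prop:Chern}, all Chern numbers of $T^{\mathrm{vir}}$ are divisible by $p$.

The Riemann--Roch theorem for lci varieties \cite[Corollary 18.3.1]{Ful} gives $\chi(\cO_Y)=\deg(\operatorname{td}_n(T^{\mathrm{vir}})\cap[Y])$. The denominators of the Todd polynomial $\operatorname{td}_n$ involve only primes at most $n+1$. The assertion follows.
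\end{proof}

\subsection{Case of strongly $F$-regular singularities}

The point is that a basis of $\fg$ describes all maps that could split the Frobenius. The next two lemmas need no assumption on the singularities.

\begin{lem}\label{lem:End}
Let $D_1,\dots,D_n$ be a basis of $\fg$. Every local section of $\mathcal End_{\cO_Y^p}(\cO_Y)$ can be written uniquely as
\[
\sum_{0\le a_1,\dots,a_n<p}D_1^{a_1}\cdots D_n^{a_n}\circ f_a,\qquad f_a\in\cO_Y.
\]
\end{lem}

\begin{proof}
The formula defines a map $\cO_Y^{\oplus p^n}\to\mathcal End_{\cO_Y^p}(\cO_Y)$ of reflexive $\cO_Y^p$-modules, so we may work on the smooth locus. There the target is filtered by the order of differential operators. Its associated graded ring is $\operatorname{Sym}T_Y$ modulo the $p$-th powers of the sections of $T_Y$. The symbols of the given monomials form a basis of that ring.
\end{proof}

\begin{lem}\label{lem:split}
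Suppose $\fg$ is toral, with a basis $D_i$ of multiplicative type. Then $\Phi=\prod_i(1-D_i^{p-1})$ is a retraction $\cO_Y\to\cO_Y^p$, so $Y$ is $F$-split. Every local $\cO_Y^p$-linear map $\cO_Y\to\cO_Y^p$ has the form $\Phi\circ f$.
\end{lem}

\begin{proof}
For $w\in\bF_p^n$, let $e_w$ be the projection to the corresponding simultaneous eigenspace. Then $e_0=\Phi$. Its image consists of the functions with zero differential at the generic point, so it is $\cO_Y^p$ by normality. The $e_w$ and the monomials of Lemma \ref{lem:End} are bases of the same $k$-vector space. So any endomorphism is $\varphi=\sum_we_w\circ f_w$. If its image lies in $\cO_Y^p$, then $\varphi=e_0\circ\varphi=\Phi\circ f_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dichotomy}]
Suppose first that $\fg$ contains $D\ne0$ with $D^p=0$. (Compare the treatment of unipotent torsors in \cite{Car}.) Apply Lemma \ref{lem:End} with $D_1=D$. A local retraction $\varphi\colon\cO_Y\to\cO_Y^p$ satisfies $D\circ\varphi=0$. Hence only terms with $a_1=p-1$ occur in its expansion.

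If $\varphi$ were global, its coefficients would be constants, and we would get $\varphi(1)=0$. So $Y$ is not $F$-split. But retractions exist locally by strong $F$-regularity. So near each point we have
\[
1=\varphi(1)=D^{p-1}(u)
\]
for some function $u$. Thus $D$ is fixed-point-free, and $Y$ is an $\alpha_p$-torsor over the quotient $X$, whose structure sheaf is $\ker D$. For $1\le i\le p$, the injection
\[
D^{i-1}\colon\ker D^i/\ker D^{i-1}\to\cO_X
\]
is surjective, as it sends $D^{p-i}(u)$ to $1$. Hence $\chi(\cO_Y)=p\,\chi(\cO_X)$, and (2) holds.

Otherwise $\fg$ is toral by Lemma \ref{lem:toral}, and $Y$ is $F$-split by Lemma \ref{lem:split}. Suppose that a closed point, with local ring $(R,\fm)$, is fixed by all of $\fg$. Then every $D_i$ preserves $\fm$, and so does $\Phi$. Regard $\Phi$ as a map $F_*R\to R$. By Lemma \ref{lem:split} it is a free generator of the $F_*R$-module $\Hom_R(F_*R,R)$. By adjunction, every $R$-linear map $\psi\colon F^j_*R\to R$ is of the form $\Phi\circ F_*\psi'$ for an $R$-linear map $\psi'\colon F^{j-1}_*R\to R$. Induction on $j$ gives $\psi(F^j_*\fm)\subset\fm$. This contradicts strong $F$-regularity, so (1) holds.
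\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:congruence} for strongly $F$-regular $Y$]
In case (1) of Theorem \ref{thm:dichotomy}, apply Proposition \ref{prop:fixed}. In case (2), we have $\chi(\cO_Y)=p\,\chi(\cO_X)$.
\end{proof}

\begin{cor}
Let $Y$ be a strongly $F$-regular Calabi--Yau variety of even dimension with free tangent sheaf. If $Y$ is not $F$-split, then $p=2$ and $Y$ is an $\alpha_2$-torsor over a variety $X$ with $\chi(\cO_X)=1$.
\end{cor}

\begin{proof}
By Theorem \ref{thm:dichotomy} we have $2=p\,\chi(\cO_X)$.
\end{proof}

In dimension $2$, this $X$ is a supersingular Enriques surface with at most rational double points, by \cite[Proposition 3.6]{Mat}.

\section{Examples}\label{sec:examples}

\subsection{A construction}

\begin{lem}\label{lem:construction}
Let $P$ be a smooth projective variety of dimension $n+1\ge3$ with $H^i(P,\cO_P)=0$ for $i>0$. Let $H$ be a line bundle with $H^{\otimes p}\cong\omega_P^{-1}$. Let $s\in H^0(P,H^{\otimes p})$ have reduced divisor $\Delta$, and let $g\in H^0(P,H)$. Assume the following.
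\begin{enumerate}
\item[(a)] $ds$ has no zero outside $\Delta$.
\item[(b)] There are generically independent derivations $D_1,\dots,D_n$ on $P$ with $D_i(s)=0$.
\item[(c)] The set $\Sigma=\Sing(\Delta)\cap\{g=0\}$ has dimension at most $n-2$.
\end{enumerate}
Then $Y=\{s=g^p\}$ is an lci Calabi--Yau variety with $\Sing(Y)=\Sigma$, and the $D_i$ restrict to a basis of $T_Y$.
\end{lem}

\begin{proof}
We have $d(s-g^p)=ds$, and the zero set of $ds$ is $\Sing(\Delta)$. So $\Sing(Y)=\Sigma$, and $Y$ is normal by Serre's criterion. Adjunction and the sequence $0\to\omega_P\to\cO_P\to\cO_Y\to0$ show that $Y$ is connected and Calabi--Yau.

The $D_i$ kill $s-g^p$, so they restrict to $Y$. Regard $D_1\wedge\dots\wedge D_n$ as a section of $\bigwedge^nT_P\cong\Omega_P^1\otimes H^{\otimes p}$. Both this section and $ds$ annihilate every $D_i$. Hence
\[
D_1\wedge\dots\wedge D_n=c\,ds
\]
for a nonzero rational function $c$. The zero set of $ds$ has codimension at least $2$, so $c$ is regular, hence constant. Thus the $D_i$ are independent at every smooth point of $Y$. Since $T_Y$ is reflexive, they form a basis.
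\end{proof}

\subsection{Examples with toric singularities}

\begin{proof}[Proof of Theorem \ref{thm:existence}]
Put $m=n+2-p\ge0$. Let $P$ be the quotient of $(\mathbb A^{m+1}\setminus0)\times(\mathbb A^p\setminus0)$ by the action of $\mathbb G_m^2$ with weights
\[
\deg x_i=(1,0)\ \ (0\le i\le m),\qquad \deg y_j=(0,1)\ \ (1\le j<p),\qquad \deg y_p=(-m-1,1).
\]
It is a toric $\bP^{p-1}$-bundle over $\bP^m$, of dimension $n+1$. The weights add up to $(0,p)$, so $\omega_P^{-1}\cong H^{\otimes p}$ for $H=\cO(0,1)$.

Choose a form $f(x)$ of degree $m+1$ such that $x_0\cdots x_mf=0$ is a simple normal crossing divisor in $\bP^m$. (For $m=0$ take $f=x_0$.) Put
\[
s=x_0\cdots x_m\,y_1\cdots y_p,\qquad g=y_1+\dots+y_{p-1}+f(x)\,y_p.
\]

The derivation $\sum a_ix_i\partial_{x_i}+\sum b_jy_j\partial_{y_j}$ multiplies $s$ by $\sum a_i+\sum b_j$. This gives (a). The derivations with $\sum a_i+\sum b_j=0$ induce a hyperplane in the Lie algebra of the open torus of $P$. This gives (b), and the hyperplane is toral since it is defined over $\bF_p$.

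Next we check that $\Delta+\{g=0\}$ has simple normal crossings. At a zero of $g$, we need $dg$ to be independent of the differentials of the vanishing coordinates. This is clear if $y_j\ne0$ for some $j<p$. Otherwise $y_p\ne0$ and $f=0$, and it follows from the choice of $f$. In particular (c) holds.

By Lemmas \ref{lem:construction} and \ref{lem:split}, $Y=\{s=g^p\}$ is an $F$-split Calabi--Yau variety with free tangent sheaf. At a singular point, $Y$ is given in suitable local coordinates $z,t_1,\dots,t_n$ on $P$ by
\[
z^p=t_1\cdots t_j
\]
for some $j$. This is a normal toric hypersurface singularity. Being Gorenstein, it is canonical.

It remains to show that $Y$ is simply connected. It suffices to find an effective, semiample and big Cartier divisor on $Y$ with simply connected support $B$. Indeed, in a connected finite \'etale cover of $Y$, the preimage of $B$ is the inverse image of an ample divisor under a birational contraction to a normal variety. It is therefore connected, so the cover has degree $1$.

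Suppose $p\ge3$. The sections of $H$ have no base points and embed the open set $\{y_p\ne0\}$. So $(H^n\cdot Y)=p\,(H^{n+1})>0$, and we can use the divisor of $y_1$. Its support $\{y_1=g=0\}$ is a $\bP^{p-3}$-bundle over $\bP^m$.

Suppose $p=2$. Then $Y$ does not meet $\{y_2=0\}$, so $Y\to\bP^n$ is finite. We can use the divisor of $x_0$, whose support $\{x_0=g=0\}$ is isomorphic to $\bP^{n-1}$.
\end{proof}

\begin{example}
For $(n,p)=(2,2)$ and $(2,3)$ we get K3 surfaces with singularities $12A_1$ and $8A_2$. The first is not a canonical covering of an Enriques surface, by Theorem \ref{thm:Enriques}, because its Lie algebra is abelian. For $(n,p)=(3,5)$ we get
\[
(y_1+\dots+y_5)^5=y_1\cdots y_5,
\]
the usual singular model of a mirror quintic of Greene--Plesser \cite{GP}.
\end{example}

\subsection{Examples with simple Lie algebras}

We replace the toric boundary by the divisor of the product of the maximal minors of a $d\times(d+1)$ matrix. This is one of the linear free divisors of Buchweitz--Mond \cite{BM}.

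\begin{proof}[Proof of Theorem \ref{thm:simple}]
Let $P=(\bP^{d-1})^{d+1}$, with points $(v_0,\dots,v_d)$, and let $H=\cO(d/p,\dots,d/p)$. Put
\[
s=\prod_{i=0}^d\det(v_0,\dots,\widehat{v_i},\dots,v_d).
\]
This is a section of $H^{\otimes p}\cong\omega_P^{-1}$ with reduced divisor $\Delta$. The complement $P\setminus\Delta$ is the space of projective frames, which is a torsor under $\mathrm{PGL}_d$.

The derivation $D_A$ induced by $A\in\mathfrak{gl}_d$ satisfies
\[
D_A(s)=(d+1)\operatorname{tr}(A)\,s=\operatorname{tr}(A)\,s.
\]
Taking $\operatorname{tr}A\ne0$ gives (a). As $p\mid d$, the condition $\operatorname{tr}A=0$ defines a hyperplane $\mathfrak{psl}_d\subset\mathfrak{pgl}_d$, which gives (b). Since $H$ is very ample, (c) holds for general $g$.

By Lemma \ref{lem:construction}, $Y=\{s=g^p\}$ is an lci Calabi--Yau variety with free tangent sheaf, and $A\mapsto-D_A$ is an isomorphism $\mathfrak{psl}_d\to\fg$ of restricted Lie algebras. As an ample divisor of dimension at least $2$ in $P$, it is simply connected by the Grothendieck--Lefschetz theorem.

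Let $d=p$, and let $A$ be a regular nilpotent matrix with kernel $v\in\bP^{p-1}$. Then $D_A^p=0$, and the only fixed point of $D_A$ on $P$ is $(v,\dots,v)$. This point lies on $Y$ only if $g(v,\dots,v)=0$. For general $g$, that is a proper closed condition on $v$.
\end{proof}

\begin{cor}
Every finite-dimensional restricted Lie algebra $\mathfrak h$ over $k$ embeds in $H^0(Y,T_Y)$ for some lci Calabi--Yau variety $Y$ with free tangent sheaf.
\end{cor}

\begin{proof}
Embed $\mathfrak h$ in some $\mathfrak{gl}_e$ by its action on the restricted enveloping algebra. Then embed $\mathfrak{gl}_e$ in $\mathfrak{psl}_{p(e+1)}$ by sending $A$ to the direct sum of $p$ copies of $A\oplus0$.
\end{proof}

\begin{example}[$3D_4^0$]
Let $d=p=2$. Then $\Sing(\Delta)$ is the small diagonal of $(\bP^1)^3$, on which a general $g$ has three simple zeros. At each of them $Y$ has the singularity $z^2=xy(x+y)$, of type $D_4^0$. All elements of $\mathfrak{psl}_2$ are of additive type, and those outside three lines are fixed-point-free. The quotients are supersingular Enriques surfaces by \cite[Proposition 3.6]{Mat}.
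\end{example}

\subsection{An example in large characteristic}

\begin{example}
Let $n\ge2$ be even and $p>n+2$. Define $Y$ in the weighted projective space $\bP(1,\dots,1,p-n-1)$ by
\[
(x_0+\dots+x_n)^p=x_0\cdots x_n\,w.
\]
The affine cone is singular only where $\sum x_i$ and two of the variables vanish, so it is normal. The degree of the equation is the sum of the weights, so $H^i(Y,\cO_Y)=0$ for $0<i<n$.

The complement of the vertex $(0:\dots:0:1)$ in the ambient space is smooth and has only constant regular functions. The second paragraph of the proof of Lemma \ref{lem:construction} applies there, with the diagonal derivations that kill $x_0\cdots x_nw$. Hence $T_Y$ is free and $\fg$ is toral.

So $Y$ is an $F$-split Calabi--Yau variety with free tangent sheaf and $\chi(\cO_Y)=2$. Away from the vertex it has only the singularities $z^p=t_1\cdots t_j$. Thus Theorems \ref{thm:main} and \ref{thm:congruence} fail if the assumption on singularities is dropped at a single point.
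\end{example}

\begin{thebibliography}{Lip84}

\bibitem[Ati]{Ati} M. F. Atiyah, \emph{Power operations in $K$-theory}, Quart. J. Math. \textbf{17} (1966).

\bibitem[Bot]{Bot} R. Bott, \emph{On a topological obstruction to integrability}, Proc. Sympos. Pure Math. \textbf{16} (1970).

\bibitem[BM]{BM} R.-O. Buchweitz and D. Mond, \emph{Linear free divisors and quiver representations}, in Singularities and Computer Algebra, Cambridge Univ. Press, 2006.

\bibitem[Car]{Car} J. Carvajal-Rojas, \emph{Finite torsors over strongly $F$-regular singularities}, \'Epijournal G\'eom. Alg\'ebrique \textbf{6} (2022).

\bibitem[Chw]{Chw} B.-S. Chwe, \emph{On the commutativity of restricted Lie algebras}, Proc. Amer. Math. Soc. \textbf{16} (1965).

\bibitem[Dru]{Dru} S. Druel, \emph{The Zariski--Lipman conjecture for log canonical spaces}, Bull. Lond. Math. Soc. \textbf{46} (2014).

\bibitem[EHS]{EHS} T. Ekedahl, J. M. E. Hyland and N. I. Shepherd-Barron, \emph{Moduli and periods of simply connected Enriques surfaces}, arXiv:1210.0342.

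\bibitem[Ful]{Ful} W. Fulton, \emph{Intersection Theory}, 2nd ed., Springer, 1998.

\bibitem[Gra]{Gra} P. Graf, \emph{The violation of the Lipman--Zariski conjecture in positive characteristic}, arXiv:2201.06646.

\bibitem[GK]{GK} P. Graf and S. J. Kov\'acs, \emph{An optimal extension theorem for $1$-forms and the Lipman--Zariski conjecture}, Doc. Math. \textbf{19} (2014).

\bibitem[GP]{GP} B. R. Greene and M. R. Plesser, \emph{Duality in Calabi--Yau moduli space}, Nuclear Phys. B \textbf{338} (1990).

\bibitem[Hau]{Hau} O. Haution, \emph{Fixed point theorems involving numerical invariants}, Compos. Math. \textbf{155} (2019), 260--288.

\bibitem[HH]{HH} M. Hochster and C. Huneke, \emph{Tight closure and strong $F$-regularity}, M\'em. Soc. Math. France \textbf{38} (1989).

\bibitem[Igu]{Igu} J. Igusa, \emph{On some problems in abstract algebraic geometry}, Proc. Nat. Acad. Sci. U.S.A. \textbf{41} (1955).

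\bibitem[Lip65]{Lip65} J. Lipman, \emph{Free derivation modules on algebraic varieties}, Amer. J. Math. \textbf{87} (1965).

\bibitem[Lip84]{Lip84} J. Lipman, \emph{Dualizing sheaves, differentials and residues on algebraic varieties}, Ast\'erisque \textbf{117} (1984).

\bibitem[Mat]{Mat} Y. Matsumoto, \emph{Canonical coverings of Enriques surfaces in characteristic $2$}, J. Math. Soc. Japan \textbf{74} (2022).

\bibitem[MS]{MS} V. B. Mehta and V. Srinivas, \emph{Varieties in positive characteristic with trivial tangent bundle}, Compositio Math. \textbf{64} (1987).

\bibitem[RS]{RS} D. R\"ossler and S. Schr\"oer, \emph{Varieties with free tangent sheaves}, arXiv:2503.12585.

\bibitem[Sch]{Sch} S. Schr\"oer, \emph{Enriques surfaces with normal K3-like coverings}, J. Math. Soc. Japan \textbf{73} (2021).

\end{thebibliography}

\end{document}
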